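# Log-time Prediction Markets with Constant Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study automated market makers for securities that pay \$1 when a continuous outcome lands in an interval of the trader's choice. Dudík, Wang, Pennock and Rothschild gave two designs for this problem. One takes $O(\log n)$ time per operation after $n$ endpoints have been traded, but its worst-case loss grows with their precision. The other has constant loss, but takes time linear in the precision. We remove precision from both bounds. Our first design accepts arbitrary real endpoints, is arbitrage-free, has constant loss, and runs in worst-case time $O(\log n)$, which we prove optimal. It settles the fine structure of its prior as endpoints arrive. Our second design has a cost function fixed in advance, has constant loss, and runs in time $O(\log^2 n)$. It also trades call options, which answers a question of Dudík et al. Finally, we show that every bounded-loss cost function that is both fixed in advance and analytic needs $\Omega(n)$ time per operation.

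## 1 Introduction

Suppose that traders want to bet on the price of crude oil on a given future date. One expects it to lie between 71.35 and 78.10, another has a much narrower range in mind, and a third wants a call option at a strike that no exchange lists. An automated market maker serving them should answer quickly and allow no arbitrage. Its subsidy should also stay bounded, however finely the traders divide the outcome space.

Dudík, Wang, Pennock and Rothschild [7] gave two market makers for such *interval securities*. The first implements Hanson's logarithmic market scoring rule (LMSR) [9] in time $O(\log n)$, where $n$ counts the distinct endpoints traded. Its loss is linear in the bit precision of the market. The second, a multi-resolution *linearly constrained market maker* (LCMM), couples LMSR submarkets at different resolutions. It has constant loss, but spends $O(k)$ time on a $k$-bit endpoint. They asked whether their approach extends to higher dimensions and to call options.

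Hossain, Wang and Yu [10] addressed the first question through a connection with range searching. They also proved a logarithmic lower bound for LMSR on intervals, and extended the multi-resolution design to partition trees. Chen, Ruberry and Wortman Vaughan [4] had earlier shown that bounded loss is possible on a continuum without discretization. Papireddygari et al. [14] recently studied intervals under the constant-log-utility market maker [3], which has constant loss. Their algorithm is a randomized approximation for integer share quantities, with a sample size that grows quadratically in the inverse error. To our knowledge, no earlier exact design for a continuous outcome combines constant loss with a running time that is sublinear in $n$ and independent of precision.

In this paper, we give two such designs.

| Market maker | Securities | Loss | Time per operation |
|---|---|---|---|
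| LMSR [7] | intervals, $K$-bit market | $\Theta(K)$ | $O(\log n)$ |
| LCMM [7] | intervals, $k$-bit endpoints | constant | $O(k)$ |
| Thinned LCMM (Theorem 2) | intervals, $k$-bit endpoints | constant | $O(\log n+\log k)$ |
| **Relabeled LCMM (Theorem 3)** | intervals, real endpoints | constant | $O(\log n)$, optimal |
| **Envelope (Theorems 4, 5)** | intervals and options, real endpoints | constant | $O(\log^2 n)$ |

The first design starts from a new implementation of the LCMM. Its running time is $O(\log n+D)$, where $D$ is the number of resolutions that carry liquidity, and we show that both terms are necessary. We then move the liquidity onto logarithmically many resolutions. This increases the loss bound by a factor of at most $1+\varepsilon$ and never reduces a trader's reward for information. Finally, we give each new endpoint a label of controlled precision.

The second design averages a family of maximization problems and is maintained like a dynamic convex hull. It handles all piecewise-linear payoffs. In contrast, exact LMSR needs linear time once call options are traded.

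Both designs depart from the familiar cost functions, which are fixed in advance and analytic. Some departure is unavoidable: for every cost function of that kind, bounded loss forces linear time (Theorem 7).

## 2 Formal Setting

### 2.1 Cost Functions over $[0,1)$

We use the cost-function framework [1, 3], identifying each security with its payoff function on $[0,1)$. The *state* $\theta$ is the total payoff sold so far. A trader pays $C(\theta+\delta)-C(\theta)$ for the payoff $\delta$. A *cost function* $C$ is convex, has $C(0)=0$, and is *arbitrage-free*, meaning that

$$\inf\delta\;\le\; C(\theta+\delta)-C(\theta)\;\le\;\sup\delta. \tag{1}$$

It has *loss* at most $L$ if $C(\theta)\ge\sup\theta-L$ in all states. We call $C$ *differentiable*, or *analytic*, if its restriction to every finite-dimensional space of states has that property. The *price* of a security $\phi$ is $p_\theta(\phi)=\frac{d}{ds}C(\theta+s\phi)|_{s=0}$, and we write $p_\theta(A)$ for the price of the indicator $1_A$.

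Suppose $C$ is differentiable and has loss at most $L$. By (1), the prices of a finite partition form a probability vector. Every positive probability vector $\nu$ arises this way. Indeed, for states $y$ on the partition, $\nu\cdot y-C(y)\le L-(\min\nu)(\max y-\min y)$, so the left side attains its maximum.

Convexity also gives $p_\theta(\theta)\ge C(\theta)\ge\sup\theta-L$. Hence, if $\theta$ is constant on an interval $A$ and at least $\gamma$ lower everywhere else, then

$$p_\theta(A)\ge 1-L/\gamma. \tag{2}$$

### 2.2 Operations and Running Time

The market supports **price**$(\phi)$, **cost**$(\phi,s)$, which quotes $s$ shares, and **buy**$(\phi,s)$, which executes the trade. Let $n$ be the number of distinct endpoints in $(0,1)$ among executed trades. Logarithms inside $O(\cdot)$ are taken to be at least 1.

As in [7], exact arithmetic has unit cost. Formally, we use a deterministic random-access machine whose memory cells, including its registers, hold real numbers. It has the operations $+,-,\times,\div,\exp,\log$, floor and comparison. Running times are worst-case over share quantities. All our upper and lower bounds are in this model.

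### 2.3 The Multi-resolution LCMM

Level $k\ge1$ divides $[0,1)$ into $2^k$ equal intervals and has liquidity $b_k\ge0$, where $\sum_k kb_k<\infty$. A level is *active* if $b_k>0$. The precision $\mathrm{prec}(\alpha)$ is the least $k\ge0$ for which $2^k\alpha$ is an integer. An endpoint can be traded if its precision is at most some active level. The LCMM of [7] has the cost function

$$C(\theta)=\inf\Big\{\sum_{k\text{ active}} b_k\log\int_0^1e^{\theta_k(x)/b_k}\,dx\;:\;\sum_k\theta_k=\theta\Big\}, \tag{3}$$

where $\theta_k$ is constant on the intervals of level $k$. (In [7], the infimum is over the column space of a constraint matrix. By the proof of Theorem 3 there, that space consists of the bundles with zero payoff, which gives (3) up to an additive constant.) If infinitely many levels are active, one truncates at an active level at least as fine as $\theta$ and gives it all the remaining liquidity.

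Let $\ell_1<\ell_2<\cdots$ be the active levels, let $\ell_0=0$, and put $T_j=\sum_{i\ge j}b_{\ell_i}$. We assume that $\ell_j$ and $T_j$ are available in constant time, as [7] does for its cumulative liquidities. The *depth* $d(\alpha)$ is the number of $j\ge0$ with $\ell_j<\mathrm{prec}(\alpha)$.

## 3 A Log-time Market Maker with Constant Loss

### 3.1 A Nested LMSR Tree

A *$j$-cell* is an interval of level $\ell_j$. Its *children* are the $(j+1)$-cells inside it, and the 0-cell is the *root*. Exactly $d(\alpha)$ cells have $\alpha$ in their interior.

We first solve (3) by a nested-logit recursion [12]. If $\theta$ is constant on a cell $y$, let $V_y$ be that constant. In general, for a $(j-1)$-cell $y$ with children $z$, let

$$V_y=T_j\log\sum_z\frac{|z|}{|y|}e^{V_z/T_j},\qquad \frac{\mu(z)}{\mu(y)}=\frac{|z|}{|y|}e^{(V_z-V_y)/T_j}. \tag{4}$$

This defines a probability measure $\mu$, uniform within each cell on which $\theta$ is constant. Write $I_k(x)$ for the level-$k$ interval containing $x$. Proofs not given in the text appear in the appendix.

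**Lemma 1.** *The LCMM has $C(\theta)=V_{\mathrm{root}}$, its prices are given by $\mu$, and*

$$\theta(x)-C(\theta)=\sum_k b_k\log\big(2^k\mu(I_k(x))\big). \tag{5}$$

By (4), $C$ is convex and analytic and satisfies (1). Equation (5) recovers the loss bound $(\log2)\sum_kkb_k$ of [7].

Let $w(y)$ be the number of traded endpoints in the interior of a cell $y$, and call $y$ *occupied* if $w(y)>0$.

**Definition 1 (Nested LMSR Tree).** We store the root and all occupied cells. A stored $(j-1)$-cell $y$ keeps a left-to-right list of items, each with a weight and a *summary* $(\Delta,S)$. Summaries are combined by the associative product

$$(\Delta,S)\circ(\Delta',S')=(\Delta+\Delta',\;S+e^{\Delta/T_j}S'),$$

and $(\Delta_y,Z_y)$ denotes the product of the whole list. The items are of three kinds.

- *Jumps* are the traded endpoints $\alpha$ that separate two children of $y$. A jump has weight 1 and summary $(\theta(\alpha)-\theta(\alpha^-),\,0)$. It precedes the item that starts at $\alpha$.
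- *Occupied children* $z$ have weight $w(z)$ and summary $\big(\Delta_z,\ \frac{|z|}{|y|}Z_z^{T_{j+1}/T_j}\big)$.
- *Runs* are the intervals $X$ into which these items cut the rest of $y$. A run has weight 1 and summary $(0,\,|X|/|y|)$.

The state is constant on each run. Jumps and occupied children have total weight $w(y)$, and there are at most $w(y)+1$ runs. The list therefore has weight at most $2w(y)+1$. We write $\alpha_X$ for the left endpoint of an interval $X$.

**Lemma 2.** *We have $V_y=\theta(\alpha_y)+T_j\log Z_y$. If a run or occupied child $X$ has summary $(\Delta_X,S_X)$, and the items before it have product $(\Delta,S)$, then*

$$\frac{\mu([\alpha_y,\alpha_X))}{\mu(y)}=\frac{S}{Z_y},\qquad\frac{\mu(X)}{\mu(y)}=\frac{e^{\Delta/T_j}S_X}{Z_y}. \tag{6}$$

We keep each list at the leaves of a *globally biased 2,3 tree* of Bent, Sleator and Tarjan [2]. For positive integer weights with total $W$, these trees have the following worst-case guarantees. Finding an item of weight $w$, or increasing its weight by one, takes time $O(1+\log(W/w))$. Inserting or deleting an item of weight 1 takes time $O(\log W)$.

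Each tree node also stores the product of the summaries below it. The tree operations work downward from the root and leave unvisited subtrees intact, so these products can be maintained within the same bounds.

### 3.2 Price Queries

It is enough to price intervals $[\alpha,1)$. Algorithm 1 applies (6) in successive cells to accumulate the mass to the left of $\alpha$. Its final step uses the fact that $\mu$ is uniform on a run.

> **Algorithm 1.** Price of $[\alpha,1)$.
> 1. Set $y\gets\mathrm{root}$, $j\gets1$, $m\gets1$, $P\gets0$.
> 2. Find the run or occupied child $X$ of $y$ containing $\alpha$, and the product $(\Delta,S)$ of the items before it.
> 3. Set $P\gets P+mS/Z_y$, and then $m\gets me^{\Delta/T_j}S_X/Z_y$.
> 4. If $X$ is a run or $\alpha=\alpha_X$, return $1-P-m(\alpha-\alpha_X)/|X|$.
> 5. Set $y\gets X$ and $j\gets j+1$, and go to step 2.

Let $y_0,\dots,y_r$ be the visited cells, so $r\le d(\alpha)$. The last search takes time $O(\log n)$. The other search times telescope, as in the analysis of dynamic trees [17]:

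$$\sum_{i<r}O\Big(1+\log\frac{3w(y_i)}{w(y_{i+1})}\Big)=O(d(\alpha)+\log n). \tag{7}$$

### 3.3 Buy and Cost Operations

A purchase of $[\alpha,\beta)$ is a purchase of $[\alpha,1)$ and a sale of $[\beta,1)$. Buying $[0,1)$ changes only the stored scalar $\theta(0)$. Buying $s$ shares of $[\alpha,1)$ with $0<\alpha<1$ changes a single jump of $\theta$. We descend to the finest stored cell $y$ with $\alpha$ in its interior and distinguish two cases.

- If $\alpha$ separates two children of $y$, we add $s$ to its jump. If $\alpha$ is new, we first insert the jump, dividing a run if necessary.
- Otherwise $\alpha$ is interior to an unoccupied child $z$. We cut $z$ out of its run and create lists for $z$ and for the finer cells with $\alpha$ in their interior. Each new list has at most three items.

Either case takes time $O(\log n+d(\alpha))$. We then return to the root, refreshing the summary of each child on the path and increasing its weight by one if $\alpha$ is new. The time for this is again (7).

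By Lemmas 1 and 2, $C(\theta)=\theta(0)+T_1\log Z_{\mathrm{root}}$. We answer **cost** by making the trade, reading the change in $C$, and undoing the memory writes. This proves the following.

**Theorem 1.** *For every liquidity sequence, the nested LMSR tree implements **price**, **cost** and **buy** of the LCMM on $[\alpha,\beta)$ exactly, in worst-case time $O(\log n+d(\alpha)+d(\beta))$.*

### 3.4 Removing the Dependence on Precision

We reduce the depth in two steps. Assume from now on that infinitely many $b_k$ are positive, let $L=(\log2)\sum_kkb_k$, and fix $\varepsilon\in(0,1]$.

**Thinning.** Let $k_0=0$ and $k_j=\lfloor(1+\varepsilon)(k_{j-1}+1)\rfloor$. The *thinned LCMM* moves the liquidity of each level $k\in(k_{j-1},k_j]$ to level $k_j$. Since $k_j\le(1+\varepsilon)k$, its loss is at most $(1+\varepsilon)L$. Since $k_1\ge1$ and $k_j\ge(1+\varepsilon)k_{j-1}$, a $k$-bit endpoint has depth $O(\varepsilon^{-1}\log k)$.

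Thinning does not weaken incentives. By (5), a trader who moves prices from $\mu$ to her belief $\nu$ has expected profit

$$\sum_kb_k\,\mathrm{KL}_k(\nu\,\|\,\mu), \tag{8}$$

where $\mathrm{KL}_k$ is the relative entropy on level $k$. The log-sum inequality shows that $\mathrm{KL}_k$ is nondecreasing in $k$, and thinning only moves liquidity to finer levels. We obtain the following.

**Theorem 2.** *The thinned LCMM has loss at most $(1+\varepsilon)L$. For all $\mu$ and $\nu$, its reward (8) is at least that of the original LCMM. Each operation on an interval with $k$-bit endpoints takes time $O(\log n+\varepsilon^{-1}\log k)$.*

**Relabeling.** We now run the thinned LCMM on order-preserving *labels* of the endpoints, a device familiar from order maintenance [6]. Fix an integer $\kappa\ge0$. Every multiple of $2^{-\kappa}$ is implicitly its own label. When the $t$-th other endpoint $\alpha$ first appears, let $a<\alpha<a'$ be the nearest labeled points. The label $F(\alpha)$ is a closest point to $\alpha$ among the multiples of $2^{-(\kappa+t)}$ strictly between $F(a)$ and $F(a')$. Such multiples exist, because all earlier labels are multiples of $2^{-(\kappa+t-1)}$.

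The *relabeled LCMM* handles an operation on $[\alpha,\beta)$ by passing $[F(\alpha),F(\beta))$ to the thinned LCMM, whose cost function we denote by $C'$. The trader's security still pays on $[\alpha,\beta)$. Labels created by **buy** are permanent. Labels created by a query are discarded afterwards, so each quote is exactly what would apply if that interval were traded next.

**Theorem 3.** *The relabeled LCMM accepts arbitrary real endpoints and performs every operation in worst-case time $O(\varepsilon^{-1}\log(n+\kappa))$, which is $O(\log n)$ for fixed $\varepsilon$ and $\kappa$. For every finite sequence of trades, there is an increasing bijection $F$ of $[0,1]$, fixing the multiples of $2^{-\kappa}$, such that all the trades are charged according to the single cost function $\theta\mapsto C'(\theta\circ F^{-1})$. In particular, the market is arbitrage-free and has loss at most $(1+\varepsilon)L$.*

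*Remarks.* As long as each $t$-th new endpoint has at most $\kappa+t$ bits, all labels equal their endpoints and the market is exactly the thinned LCMM. Quotes for different untraded intervals may use different temporary labels. A designer who wants all quotes to come from one cost function can keep these labels, and then $n$ also counts queried endpoints.

## 4 An Envelope Market Maker for Intervals and Options

Our second design trades the securities $\phi(x)=(a+cx)1_{[\alpha,1)}(x)$ for arbitrary real $a,c$ and $\alpha\in[0,1)$. A call option with strike $\alpha$ has this form. An interval or a put is a sum of two such securities. For $b>0$, define

$$C(\theta)=\int_0^1\sup_{x\in[0,1)}\Big[\theta(x)-\frac b2(x-u)^2\Big]\,du. \tag{9}$$

Each unit of probability starts at a uniform location $u$ and may move to a better-paying outcome at quadratic cost. The implied penalty on a price distribution is $b/2$ times its squared Wasserstein distance from uniform. This is the penalty associated with the continuous ranked probability score [11], although we do not use that fact. As in [4], the price distribution need not have a density.

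**Theorem 4.** *Equation (9) defines an arbitrage-free cost function with uniform initial prices and loss at most $b/6$. The price $p_\theta(\phi)$ exists unless $\phi$ jumps at a point where $\theta$ is continuous and has a kink. In particular, $C$ is differentiable in a market for intervals, and also in a market for calls and puts.*

### 4.1 An Envelope Tree

By rescaling, assume $b=1$. As in the LMSR tree of [7], we keep an AVL tree whose leaves are the intervals between consecutive traded endpoints. A node $z$ represents $I_z=[\alpha_z,\beta_z)$ and carries a *tag* $(a_z,c_z)$, with $\theta(x)=\sum_{z:\,x\in I_z}(a_z+c_zx)$. Let $\theta_z$ be the part of this sum contributed by $z$ and its descendants, and put

$$g_z(u)=\sup_{x\in I_z}\big[\theta_z(x)+ux-x^2/2\big],\qquad u\in\mathbb R.$$

This function is convex, with slopes in $[\alpha_z,\beta_z]$. At a leaf, the optimal $x$ is $u+c_z$ clipped to $[\alpha_z,\beta_z]$, so $g_z$ has three explicit pieces of degree at most two. Let $G_z$ be its antiderivative with $G_z(0)=0$.

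At an inner node with children $l$ and $r$,

$$g_z(u)=a_z+\max\{g_l(u+c_z),\,g_r(u+c_z)\}.$$

The difference $g_l-g_r$ is continuous and nonincreasing. Its asymptotic slopes $\alpha_l-\alpha_r$ and $\beta_l-\beta_r$ are negative, so it has a largest zero $t_z$. The node stores

$$t_z,\qquad v_z=g_l(t_z),\qquad e_z=G_l(t_z)-G_r(t_z),$$

and we define an antiderivative of $g_z$ by

$$G_z(u)=a_zu+\begin{cases}G_l(u+c_z)&\text{if }u+c_z\le t_z,\\ G_r(u+c_z)+e_z&\text{otherwise.}\end{cases} \tag{10}$$

Evaluating $g_z$ or $G_z$ follows a single downward path and takes time $O(\log n)$. Moreover,

$$C(\theta)=G_{\mathrm{root}}(1)-G_{\mathrm{root}}(0)-1/6. \tag{11}$$

### 4.2 Price Queries

Rule (10) routes each $u\in[0,1]$ monotonically to a leaf, and to a maximizer $x(u)$ in the closure of that leaf. The proof of Theorem 4 shows that the price, when it exists, is $\int_0^1\phi(x(u))\,du$. Here values at the ends of a leaf are limits from inside it. In the exceptional case of that theorem, the integral lies between the two one-sided derivatives of $C$, and we return it as the price.

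Let $u_\alpha$ be the threshold above which $u$ is routed to the right of $\alpha$. Since $x(u)=g'_{\mathrm{root}}(u)$ almost everywhere, the integral equals

$$a(1-u_\alpha)+c\,\big(g_{\mathrm{root}}(1)-g_{\mathrm{root}}(u_\alpha)\big).$$

To find $u_\alpha$, we follow the search path to $\alpha$. We maintain the window of values $u$ routed to the current node $z$, initially $[0,1]$, and the sum $\bar c$ of the slope tags from the root through $z$. At an inner node, we clip $t_z-\bar c$ to the window and keep the appropriate side. At the leaf, $u_\alpha$ is the left end of the window if $\alpha=\alpha_z$. Otherwise it is $\alpha-\bar c$ clipped to the window.

### 4.3 Buy and Cost Operations

The key step adapts the bridge search of Overmars and van Leeuwen [13].

**Lemma 3.** *If the values stored at all strict descendants of $z$ are correct, then $(t_z,v_z,e_z)$ can be computed in time $O(\log n)$.*

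To buy $s$ shares of $\phi$, we first split a leaf at $\alpha$ if necessary, giving the new leaves zero tags. We add $(sa,sc)$ to the tags of the $O(\log n)$ maximal nodes covering $[\alpha,1)$. We then rebalance, pushing the tags of any rotated nodes down to their children beforehand.

A node's triple depends only on its strict descendants. Hence only the nodes on the search path and the rotated nodes need new triples, and we compute these bottom-up with Lemma 3. We answer **cost** by making the trade, using (11), and undoing the writes. This proves the following.

**Theorem 5.** *The envelope tree uses $O(n)$ space. It implements **price** in worst-case time $O(\log n)$, and **cost** and **buy** exactly in worst-case time $O(\log^2n)$.*

## 5 Lower Bounds

Our lower bounds count the memory cells needed to carry information about share quantities to later queries. The first adapts the information-transfer method of Pătraşcu and Demaine [15] to real numbers. It applies to every differentiable cost function with finite loss, whereas the interval bound in [10] concerns LMSR.

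**Theorem 6.** *Let $m\ge2$ be a power of two. Consider any differentiable cost function with finite loss on the intervals whose endpoints are multiples of $1/(2m)$. Every implementation takes time $\Omega(m\log m)$ on some sequence of $O(m)$ operations with $m+1$ endpoints. The same holds for the relabeled LCMM.*

The next bounds use a dimension argument, in the spirit of lower bounds for dynamic algebraic problems [8]. They hold however much time is allowed for **buy**.

**Theorem 7.** *An exact **cost** query requires worst-case time*

*(a) $\Omega(D)$ after $D$ trades, for an LCMM with at least $D$ active levels;*

*(b) $\Omega(n)$, for every analytic cost function with bounded loss on intervals with real endpoints;*

*(c) $\Omega(n)$, for the LMSR $C(\theta)=b\log\int_0^1e^{\theta(x)/b}dx$ on call options.*

*Remarks.* Theorems 1, 6 and 7(a) determine the complexity of a $K$-bit LCMM with $D$ active levels: it is $\Theta(\log n+D)$ for $D\le n<2^K$. So the $O(K)$ bound of [7] cannot be improved when all levels are active. Part (b) also holds for dyadic endpoints, provided prices come from countably additive distributions.

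## 6 Discussion

Constant loss costs nothing asymptotically in running time: the relabeled LCMM is as fast as the LMSR tree, and no differentiable cost function with finite loss can be implemented faster. It is the natural choice for intervals, since it keeps all prices positive and lets the designer allocate liquidity across resolutions.

The envelope market maker suits designers who need options, or a cost function that does not depend on the order in which endpoints arrive. Its prices can reach zero, and they react sharply to small interval bets. From the initial state, buying a small quantity $s$ of $[\alpha,1)$ with $\alpha>0$ raises its price by $\sqrt{2s/b}$.

Two questions remain open. First, can a differentiable bounded-loss cost function that is fixed in advance achieve $O(\log n)$ time for all endpoints? Our bounds for this class are $\Omega(\log n)$ and $O(\log^2n)$, and such a function cannot be analytic. Second, our results count exact arithmetic operations. What is the best bit complexity when quotes may be approximate?

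## References

[1] J. Abernethy, Y. Chen, J. Wortman Vaughan. Efficient market making via convex optimization, and a connection to online learning. *ACM Trans. Econ. Comput.* 1(2), 2013.

[2] S. W. Bent, D. D. Sleator, R. E. Tarjan. Biased search trees. *SIAM J. Comput.* 14(3), 1985.

[3] Y. Chen, D. M. Pennock. A utility framework for bounded-loss market makers. *UAI*, 2007.

[4] Y. Chen, M. Ruberry, J. Wortman Vaughan. Cost function market makers for measurable spaces. *EC*, 2013.

[5] J. M. Danskin. *The Theory of Max-Min*. Springer, 1967.

[6] P. F. Dietz, D. D. Sleator. Two algorithms for maintaining order in a list. *STOC*, 1987.

[7] M. Dudík, X. Wang, D. M. Pennock, D. M. Rothschild. Log-time prediction markets for interval securities. *AAMAS*, 2021. arXiv:2102.07308.

[8] G. S. Frandsen, J. P. Hansen, P. B. Miltersen. Lower bounds for dynamic algebraic problems. *STACS*, 1999.

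[9] R. Hanson. Combinatorial information market design. *Inf. Syst. Frontiers* 5(1), 2003.

[10] P. S. Hossain, X. Wang, F.-Y. Yu. Designing automated market makers for combinatorial securities: A geometric viewpoint. *SODA*, 2025. arXiv:2411.08972.

[11] J. E. Matheson, R. L. Winkler. Scoring rules for continuous probability distributions. *Management Science* 22(10), 1976.

[12] D. McFadden. Modelling the choice of residential location. In *Spatial Interaction Theory and Planning Models*, North-Holland, 1978.

[13] M. H. Overmars, J. van Leeuwen. Maintenance of configurations in the plane. *J. Comput. Syst. Sci.* 23(2), 1981.

[14] M. Papireddygari, X. Wang, B. Waggoner, D. M. Pennock. Efficiency of constant log utility market makers. arXiv:2510.12952, 2025.

[15] M. Pătraşcu, E. D. Demaine. Logarithmic lower bounds in the cell-probe model. *SIAM J. Comput.* 35(4), 2006.

[16] R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.

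[17] D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.* 26(3), 1983.

## Appendix A: Deferred Proofs

### A.1 Proof of Lemma 1

Let $\ell_D$ be the last active level, after truncation if necessary, so $\theta$ is constant on $D$-cells. The liquidities are $\lambda_j=T_j-T_{j+1}$ for $j<D$ and $\lambda_D=T_D$. Let $z_j$ be the $j$-cell containing $x$, and let $f_j(x)=\mu(z_j)/|z_j|$. By (4), $V_{z_j}-V_{z_{j-1}}=T_j\log(f_j(x)/f_{j-1}(x))$. Summing over $j$ gives

$$\theta-V_{\mathrm{root}}=\sum_{j=1}^D\lambda_j\log f_j. \tag{12}$$

In (3), take $\theta_{\ell_j}=\lambda_j\log f_j$ and add the constant $V_{\mathrm{root}}$ to one term. Each $f_j$ integrates to one, so $C(\theta)\le V_{\mathrm{root}}$. Conversely, for any decomposition, Jensen's inequality with respect to the density $f_j$ gives

$$\lambda_j\log\int_0^1 e^{\theta_{\ell_j}/\lambda_j}\,dx\;\ge\;\mathbb E_\mu\big[\theta_{\ell_j}-\lambda_j\log f_j\big].$$

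By (12), the right sides sum to $V_{\mathrm{root}}$. Thus $C(\theta)=V_{\mathrm{root}}$.

The density of $\mu$ is $f_D$ at all finer levels, so (12) is (5). Finally, $\partial V_y/\partial V_z=\mu(z)/\mu(y)$, and the chain rule shows that the price of each $D$-cell is its $\mu$-measure. ∎

### A.2 Proof of Lemma 2

We use induction from the finest stored cells upward. The items before $X$ account for exactly the jumps of $\theta$ in $(\alpha_y,\alpha_X]$, so $\Delta=\theta(\alpha_X)-\theta(\alpha_y)$. The contribution of $X$ to $Z_y$ is therefore

$$e^{\Delta/T_j}S_X=\sum_{z\subseteq X}\frac{|z|}{|y|}e^{(V_z-\theta(\alpha_y))/T_j},$$

where $z$ ranges over children of $y$. For a run, this holds because every $V_z$ equals $\theta(\alpha_X)$. For an occupied child, it follows from the induction hypothesis. Summing over $X$ and comparing with (4) proves both claims. ∎

### A.3 Proof of Theorem 3

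We store the assigned labels in a balanced search tree. One search and a constant number of roundings find $a$, $a'$ and the new label. Every label, including temporary ones, has precision at most $\kappa+n+2$. Theorem 2 then gives the running time.

Fix a finite sequence of trades. Its permanent labels never change, and they form a strictly increasing map on a finite set containing all multiples of $2^{-\kappa}$. Extend this map by linear interpolation to a bijection $F$. We have $1_{[\alpha,\beta)}\circ F^{-1}=1_{[F(\alpha),F(\beta))}$, so the internal state at every time is $\theta\circ F^{-1}$. All charges are therefore differences of $C'(\theta\circ F^{-1})$.

Composition with $F^{-1}$ is linear and preserves infima and suprema. Hence (1) and the loss bound carry over from $C'$. This holds for every trade sequence, so it also covers adaptive traders. ∎

### A.4 Proof of Theorem 4

The integrand in (9) is convex and monotone in $\theta$, commutes with adding constants, and vanishes at $\theta=0$. So $C$ is a cost function. For every outcome $x$,

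$$C(\theta)\ge\theta(x)-\frac b2\int_0^1(x-u)^2\,du\ge\theta(x)-\frac b6.$$

For prices, take $b=1$. Cut $[0,1)$ at the breakpoints of $\theta$ and $\phi$, and form the disjoint union of the closures of the pieces. Both functions extend continuously to this compact space. By Danskin's theorem [5], the right and left derivatives of the integrand along $\theta+s\phi$ are the maximum and minimum of $\phi$ over the maximizers. The integrand is $(\sup|\phi|)$-Lipschitz in $s$, so these derivatives can be integrated over $u$.

The location of any maximizer is a subgradient at $u$ of the convex function $u\mapsto\sup_x[\theta(x)+ux-x^2/2]$. For all but countably many $u$, all maximizers thus share one location $x$. The value of $\phi$ can then differ among them only if $\phi$ jumps at $x$ and both copies of $x$ are maximizers. This forces $\theta$ to be continuous at $x$. If $\theta$ has no kink there, it also forces $u=x-\theta'(x)$, which excludes only finitely many further values of $u$.

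Outside the stated exception, the two one-sided derivatives of $C$ therefore agree. The exception cannot occur if all payoffs are step functions, or if all are continuous. A finite convex function on $\mathbb R^m$ whose partial derivatives all exist is differentiable. Finally, at $\theta=0$ the maximizer is $x=u$, so initial prices are uniform. ∎

### A.5 Proof of Lemma 3

It suffices to find $t_z$, since $v_z$ and $e_z$ then need three evaluations. Let $\xi=\beta_l=\alpha_r$. We keep a current node in each of the two subtrees, starting at $l$ and $r$. A current node $y$ represents the function $u\mapsto\bar a+g_y(u+\bar c)$, where $(\bar a,\bar c)$ sums the tags strictly between $z$ and $y$. Call the two functions $f$ and $h$.

The slopes of $f$ are at most $\xi$, and those of $h$ are at least $\xi$. So $\tilde f(u)=f(u)-\xi u$ is nonincreasing and $\tilde h(u)=h(u)-\xi u$ is nondecreasing. We maintain the invariant

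$$\{u:f(u)\ge h(u)\}=(-\infty,t_z].$$

An inner current node $y$ has the *pivot* $t_y-c_y-\bar c$, where its function has the known value $\bar a+a_y+v_y$. Its function agrees with that of its left child to the left of the pivot, and with that of its right child to the right.

Suppose both current nodes are inner, with pivots $u_1$ for $f$ and $u_2$ for $h$. If $\tilde f(u_1)\ge\tilde h(u_2)$, then monotonicity gives $f\ge h$ at $\min\{u_1,u_2\}$. Otherwise it gives $f<h$ at $\max\{u_1,u_2\}$. If just one node is a leaf, we evaluate its function directly at the other's pivot. In each case, we decide in constant time whether $f\ge h$ at one of the pivots.

If $f\ge h$ there, we replace the node owning that pivot by its right child. The difference $f-h$ is unchanged from the pivot rightward, and is nonnegative to its left by monotonicity. If $f<h$ there, we use the left child. The difference is then unchanged up to the pivot and negative beyond it. Both moves preserve the invariant.

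After $O(\log n)$ moves, both nodes are leaves. Then $f-h$ has a constant number of pieces of degree at most two, and we find its largest zero directly. ∎

### A.6 Two Lemmas for the Lower Bounds

**Lemma 4.** *Fix a sequence of operations, and let some of its share quantities range over a nonempty open set. There is an open box in this set on which the algorithm executes the same instructions at the same addresses, and all values are analytic in the quantities. On that box, the gradient of each computed value is a linear combination of the gradients of its operands.*

*Proof.* The number of steps is bounded over the quantities, so we use induction on steps, shrinking the box as needed. Arithmetic, $\exp$ and $\log$ preserve the claims by the chain rule. In a comparison, the difference of the operands either vanishes identically or has a fixed nonzero sign on a smaller box. The argument of a floor is either constant or takes a non-integer value, so the floor is constant on a smaller box. An address is continuous and integer-valued, hence constant. ∎

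**Lemma 5.** *Let $C$ be analytic, let $\phi_1,\dots,\phi_m,\phi$ be securities, and let $P(y,s)\in\mathbb R^m$ list the prices of $\phi_1,\dots,\phi_m$ in the state $\sum_iy_i\phi_i+s\phi$. Suppose that for some $y$, the curve $s\mapsto P(y,s)$ lies in no affine hyperplane. Then, after some purchases of $\phi_1,\dots,\phi_m$, some query **cost**$(\phi,s)$ reads at least $m$ memory cells.*

*Proof.* The hypothesis is witnessed by $m+1$ affinely independent points, so it holds on an open set $U$ of vectors $y$. Apply Lemma 4 on $U\times\mathbb R$ to the $m$ purchases followed by the query, obtaining a box $V\times W$. Let $q_1(y),\dots,q_r(y)$ be the earlier memory contents that the query reads.

Fix $y\in V$. The gradient of the answer with respect to $y$ is $P(y,s)-P(y,0)$. For $s\in W$, it lies in the span of $\nabla q_1(y),\dots,\nabla q_r(y)$. By analyticity, it lies in that span for all $s$. Hence $r\ge m$. ∎

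### A.7 Proof of Theorem 6

Let $J_i=[\frac i{2m},\frac{i+1}{2m})$ for $0\le i\le m$. First introduce all their endpoints by purchases of zero shares. From then on, the relabeled LCMM also follows a fixed differentiable cost function with finite loss. Next, buy $M>m$ shares of $J_0$.

Let $\pi$ be the bit-reversal permutation of $\{0,\dots,m-1\}$, and put $i_t=\pi(t)+1$. In round $t=0,\dots,m-1$, buy $y_t\in(0,1)$ shares of $[\frac{i_t}{2m},1)$ and then query the cost of $2M$ shares of $J_{i_t}$.

As $M\to\infty$, inequality (2) shows that $J_0$ has price tending to one in each actual state. Likewise, $J_{i_t}$ has price tending to one in the state that the queried trade would produce. So for $r\le t$, the derivative of the $t$-th answer with respect to $y_r$ tends to $1\{\pi(r)\le\pi(t)\}$, uniformly in $y$.

Consider an aligned dyadic block of $2h$ rounds. In sorted order, the values of $\pi$ on this block alternate between its first and second halves, starting with the first. The limiting Jacobian of the second-half answers with respect to the first-half quantities is therefore triangular with unit diagonal, after reordering. Fix $M$ so large that the actual Jacobian is nonsingular for every block and every $y$.

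Apply Lemma 4. Values written before the block do not depend on its quantities. So the rows of the Jacobian are spanned by the gradients of the values written in the first half and read in the second. There must be at least $h$ such reads. Each read is counted for at most one block, namely the smallest one containing both the read and the corresponding write. Summing over blocks gives at least $\frac m2\log_2m$ reads. ∎

### A.8 Proof of Theorem 7

In each part, we verify the hypothesis of Lemma 5.

**(a)** Let $z_j=[1-2^{-\ell_j},1)$, and take $\phi_j=1_{z_j}$ for $1\le j\le D$, $\phi=\phi_D$ and $y=0$. As $s\to\infty$, recursion (4) gives $V_{z_j}=s+O(1)$ for all $j\le D$. The other children of $z_{j-1}$ have value zero. Hence $\mu(z_j)\to1$ and

$$\mu(z_{j-1})-\mu(z_j)=\mu(z_{j-1})\Big(1-\frac{|z_j|}{|z_{j-1}|}\Big)e^{-V_{z_{j-1}}/T_j}=\Theta(e^{-s/T_j}).$$

Since $T_1>\dots>T_D>0$, these $D$ functions of $s$ and the constant 1 are linearly independent. So are $1,\mu(z_1),\dots,\mu(z_D)$, as required.

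**(b)** Let $L>0$ bound the loss, and put $h_j=2Lj$. For a tuple $c=(c_1,\dots,c_m)$ with $1=c_0>c_1>\dots>c_m>0$, define

$$H_c(v)=C\Big(\sum_{j=1}^mv_j1_{[c_j,c_{j-1})}\Big).$$

Call $c$ *good* if the curve $s\mapsto\nabla H_c(h_1+s,\dots,h_m+s)$ lies in no affine hyperplane. A good tuple of length $n$ proves the claim, by Lemma 5 with $\phi_j=1_{[c_j,c_{j-1})}$ and $\phi=1_{[c_n,1)}$.

Write $c[x]$ for $c$ with its last entry replaced by $x$. Call $c$ *regular* if $H_{c[x]}(v)\to H_c(v)$ as $x\uparrow c_m$, for every $v$ with negative entries. By (1), $H_{c[x]}(v)$ is monotone in $x$ for such $v$, and is 1-Lipschitz in $v$ in the maximum norm. A monotone function has countably many discontinuities, and it suffices to consider rational $v$. So, given the other entries, all but countably many choices of the last entry are regular.

We build good regular tuples by induction on $m$. Every tuple of length one is good, because by (2) the price of $[c_1,1)$ tends to 0 and 1 as $s\to-\infty$ and $s\to+\infty$. We choose a regular one.

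Now let $c$ be good and regular, and append an entry $x<c_m$. On the open convex set where $v$ has negative entries and $v_m<a<0$, monotonicity gives

$$H_{c[x]}(v)\le H_{(c,x)}(v,a)\le H_c(v).$$

Hence $H_{(c,x)}(v,a)\to H_c(v)$ as $x\uparrow c_m$. When differentiable convex functions converge pointwise on an open convex set to a differentiable convex function, their gradients converge too [16, Theorem 25.7]. Therefore

$$\nabla H_{(c,x)}(v,a)\to(\nabla H_c(v),\,0). \tag{13}$$

The curve of $c$ is analytic, so its part with $s<-h_{m+1}$ also lies in no hyperplane. Choose $s_0,\dots,s_m<-h_{m+1}$ that give affinely independent points on it. By (13), the corresponding points on the curve of $(c,x)$ converge to these same points with a zero coordinate appended.

At $s=0$, however, the payoff on $[x,c_m)$ exceeds all other payoffs by at least $2L$. By (2), the last coordinate of the new curve is then at least $1/2$. All coordinates lie in $[0,1]$, so these $m+2$ points are affinely independent for every $x$ sufficiently close to $c_m$. Choosing such an $x$ with $(c,x)$ regular completes the induction.

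If prices are countably additive, convexity gives $0\le H_c(v)-H_{c[x]}(v)\le|v_m|\,p([x,c_m))\to0$, where $p$ is the price in the state defining $H_c(v)$. Every tuple is then regular, and all entries can be chosen dyadic.

**(c)** Let $\phi_1,\dots,\phi_n$ be calls with distinct strikes in $(0,1)$, let $\phi(x)=x$ be the call with strike zero, and let $y=0$. If the curve lay in a hyperplane, then some nontrivial combination $f=a_0+\sum_ia_i\phi_i$ would satisfy $\int_0^1f(x)e^{sx/b}dx=0$ for all $s$. Differentiating at $s=0$ shows that all moments of $f$ vanish. Since $f$ is continuous, $f=0$. This contradicts the linear independence of $1,\phi_1,\dots,\phi_n$. ∎
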